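\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=0.9in]{geometry}

\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\DD}{{\mathbb{D}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\Pp}{{\mathcal{P}}}
\newcommand{\Hh}{{\mathcal{H}}}
\newcommand{\Mm}{{\mathcal{M}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\dl}{\partial}
\newcommand{\re}{\operatorname{Re}}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title[Extremal Dirichlet eigenvalues under rotational symmetry]
{On extremal Dirichlet eigenvalues of domains with rotational symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that for large $N$, among convex planar domains of given area with
$N$-fold rotational symmetry, each of the first $N^2/16$ Dirichlet eigenvalues
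is uniquely maximized by the regular $N$-gon and uniquely minimized by the disk.
The constant $1/16$ is optimal. For the first eigenvalue the result holds for
every $N\ge5$. We also show that the disk minimizes each of the first $cN^2$
eigenvalues among all star-shaped domains with the same area and symmetry.
\end{abstract}
\maketitle

\section{Introduction}
For a domain $\Omega\subset\RR^2$ of finite area let
\[0<\lambda_1(\Omega)\le\lambda_2(\Omega)\le\lambda_3(\Omega)\le\dots\]
be the eigenvalues, repeated according to multiplicity, of the problem
\[
\begin{cases}
\Delta u+\lambda u=0\,,\\
u|_{\dl\Omega}=0\,.
\end{cases}
\]
We write $\DD$ for the unit disk and $\Pp_N$ for the regular $N$-gon of
area~$\pi$. The eigenvalues of $\DD$ are the numbers $j_{|m|,s}^2$ with
$m\in\ZZ$ and $s\ge1$, where $j_{\nu,s}$ denotes the $s$-th positive zero of the
Bessel function~$J_\nu$.

Continuing the work of Molinari~\cite{Mo} and others, Berghaus, Georgiev, Monien
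and Radchenko~\cite{BGMR} showed that for each fixed radial eigenvalue
$\lambda=\lambda_k(\DD)$ there is an asymptotic series
\begin{equation}\label{eq:series}
\frac{\lambda_k(\Pp_N)}{\lambda_k(\DD)}\sim
1+\frac{4\zeta(3)}{N^3}+\frac{(12-2\lambda)\zeta(5)}{N^5}+\dots\,,
\end{equation}
with coefficients built from multiple zeta values. Two extremal problems for
$\lambda_1$ served as motivation for that work, and both have now been solved.
Dahne, G\'omez-Serrano and Pech-Alberich~\cite{DGP} proved that
$\lambda_1(\Pp_N)$ decreases with~$N$. The P\'olya--Szeg\H{o} conjecture, that
$\Pp_N$ minimizes $\lambda_1$ among $N$-gons of area~$\pi$, was proved for convex
polygons with many sides in~\cite{CGHL}, and in general by Wang~\cite{Wa} and
Li~\cite{Li}.

The leading correction in~\eqref{eq:series} does not depend on~$k$, so one may
ask whether the disk and the regular polygon are extremal higher up in the
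spectrum as well. Without a restriction on the competitors the answer is
negative already for the disk. By a theorem of Berger~\cite{Be}, it is not even
a local minimizer of $\lambda_k$ at fixed area unless $k=1$ or $k=3$.

In this paper we show that in the presence of rotational symmetry both shapes
are extremal for a long initial segment of the spectrum, and we find the length
of that segment. We call a domain \emph{$N$-symmetric} if it is invariant under
the rotation by $2\pi/N$ about the origin. No reflection symmetry is assumed.
Throughout we put $j_*\coloneqq j_{N/2,1}$.

\begin{theorem}\label{thm:main}
For all sufficiently large $N$ the following holds.

{\rm(i)} Let $K$ be an $N$-symmetric convex domain of area $\pi$ that is neither
a disk nor a regular $N$-gon. Then
\begin{equation}\label{eq:main}
\lambda_k(\DD)<\lambda_k(K)<\lambda_k(\Pp_N)
\end{equation}
for every $k$ with $\lambda_k(\DD)\le(j_*-2)^2$, and in particular for all
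$k\le N^2/16$.

{\rm(ii)} If $N$ is even, then $\lambda_k(\Pp_N)<\lambda_k(\DD)$ for some $k$
with $\lambda_k(\DD)\le j_*^2$. This index satisfies $k=N^2/16+O(N^{4/3})$.
\end{theorem}

The threshold has a simple meaning. The $N$ corners couple angular momenta that
differ by a multiple of~$N$, and $j_*$ is the first frequency at which the two
momenta $\pm N/2$ occur.

A convex $N$-symmetric domain is necessarily close to a disk when $N$ is large.
Our second result shows that the lower bound in~\eqref{eq:main} does not depend
on this closeness. It allows, for example, domains with a tiny core and very
long arms.

\begin{theorem}\label{thm:star}
There is an absolute constant $c>0$ with the following property. Let $N\ge2$ and
let $\Omega\ne\DD$ be a simply connected $N$-symmetric domain of area~$\pi$. Then
$\lambda_k(\Omega)>\lambda_k(\DD)$ for all $k\le cN$. If $\Omega$ is star-shaped
with respect to the origin, then this holds for all $k\le cN^2$.
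\end{theorem}

The order $N^2$ is optimal by Theorem~\ref{thm:main}\,(ii). For general simply
connected domains any superlinear range would imply P\'olya's inequality
$\lambda_j(\Omega')\ge4j$ for smooth simply connected $\Omega'$ of area~$\pi$. To
see this, join $N$ copies of $N^{-1/2}\Omega'$ to the origin by thin channels,
take $k=jN$, and let $N\to\infty$.

For the first eigenvalue we do not need $N$ to be large.

\begin{theorem}\label{thm:first}
For every $N\ge5$ and every $N$-symmetric convex domain $K$ of area $\pi$ we have
$\lambda_1(K)\le\lambda_1(\Pp_N)$, with equality only if $K$ is a regular
$N$-gon.
\end{theorem}

Together with~\cite{Wa,Li} this gives
$\lambda_1(K)\le\lambda_1(\Pp_N)\le\lambda_1(P)$ for every $N$-gon $P$ of
area~$\pi$. Thus for $k=1$ the series~\eqref{eq:series} describes the best
constant in two opposite inequalities.

Theorems~\ref{thm:main}\,(i) and~\ref{thm:first} come from a convexity property.
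An $N$-symmetric convex domain is encoded by a probability measure on the circle,
namely the curvature of its boundary in the conformal parametrization. We show
that at fixed area the logarithm of each relevant eigenvalue branch is a strictly
convex function of this measure. The disk corresponds to the uniform measure,
and the regular $N$-gons to the extreme points.

Several ingredients have precedents. The Schwarz--Christoffel map is used to
move the eigenvalue problem to the disk in~\cite{Mo,BGMR,Li}. Conformal maps
were combined with rotational symmetry by Hersch~\cite{He} for membranes and by
Bandle~\cite{Ba} for higher Steklov eigenvalues. Lemma~\ref{lem:diskform} below
is a conformal version of Rayleigh's second variation at the disk. The principle
that a second variation of the right sign forces convex optimizers to be polygons
is developed by Lamboley, Novruzi and Pierre~\cite{LNP}. The result closest to
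Theorem~\ref{thm:first} that we know of is the reverse Faber--Krahn inequality of
Bucur and Fragal\`a~\cite{BF} for convex sets with two orthogonal axes of
symmetry, in which the square is extremal.

We leave some questions open. We have not made the lower bound on $N$ in
Theorem~\ref{thm:main} explicit, and our estimates do not cover $N=3,4$ in
Theorem~\ref{thm:first}. The constant obtained in Theorem~\ref{thm:star} is
small, and we do not know whether it can be raised to $1/16$ for star-shaped
domains.

\section{Curvature measures and Bessel functions}
We write points of $\DD$ as $z=re^{i\theta}$ and put $t\coloneqq\log(1/r)$.
Unless another measure is indicated, integrals are taken over $\DD$ with respect
to area, and $\|\cdot\|$ is the norm of $L^2(\DD)$. Hardy's inequality in the
variable $t$ gives
\begin{equation}\label{eq:hardy}
\int t^{-2}|v|^2\le4\int|\nabla v|^2\,,\qquad v\in H^1_0(\DD)\,.
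\end{equation}
For $m\in\ZZ/N\ZZ$ let $\Hh_m$ be the space of those $v\in H_0^1(\DD)$ for which
$v(e^{2\pi i/N}z)=e^{2\pi im/N}v(z)$.

Let $N\ge5$, and let $\Mm$ be the set of probability measures on the unit circle
with the weak topology. For $\mu\in\Mm$ define $f_\mu$ by $f_\mu(0)=0$ and
\[\log f_\mu'(z)=-\frac2N\int\log(1-\ol wz^N)\,d\mu(w)\,.\]
Then $1+zf_\mu''/f_\mu'=\int\frac{1+\ol wz^N}{1-\ol wz^N}\,d\mu(w)$. By the
analytic criterion for convexity and the Herglotz representation
\cite[Ch.~1--2]{Du}, each $f_\mu$ maps $\DD$ conformally onto an $N$-symmetric
convex domain, and up to dilation every bounded domain of this kind arises from
exactly one~$\mu$. We denote by $K_\mu$ the dilate of area~$\pi$. The uniform
measure $\sigma$ gives $\DD$, and the point masses give the regular $N$-gons. We
write $\delta$ for the point mass at~$1$.

The area density of $f_\mu$ is $\rho=\rho_\mu=e^{h_\mu}$, where
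\begin{equation}\label{eq:rho}
h_\mu=\frac4N\re\sum_{n\ge1}\frac{\widehat\mu(n)}{n}z^{nN}\,,\qquad
(1+r^N)^{-4/N}\le\rho\le(1-r^N)^{-4/N}\,.
\end{equation}
The circular means of $h_\mu$ vanish, so those of $\rho$ are at least~$1$. By
Jensen's inequality the area $A=A(\mu)=\int\rho$ is largest for a point mass. Its
value there is computed in~\cite[\S3]{BGMR}, and we get
\begin{equation}\label{eq:area}
1\le\frac{A}{\pi}\le
\exp\Big(\sum_{n\ge1}\frac{4(4^n-1)\zeta(2n+1)}{(2n+1)N^{2n+1}}\Big)\,.
\end{equation}
The right hand side is $1+O(N^{-3})$, and it is less than $1.05$ for all $N\ge5$.

The eigenvalue problem in $f_\mu(\DD)$ pulls back to
$-\Delta v=\lambda\rho v$, and it splits over the spaces $\Hh_m$. Let
$\lambda_{m,s}(\mu)$ be the $s$-th eigenvalue in $\Hh_m$. The spectrum of
$K_\mu$ consists of the numbers
\[\Lambda_{m,s}(\mu)\coloneqq\pi^{-1}A(\mu)\lambda_{m,s}(\mu)\,.\]
These are invariant under rotations of~$\mu$. By~\eqref{eq:hardy}
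and~\eqref{eq:rho}, the form $\int\rho|v|^2$ defines a compact operator on
$H_0^1(\DD)$ that is norm-continuous in $\mu$ and smooth along segments of~$\Mm$.
Hence $\Lambda_{m,s}$ is continuous, and it is smooth along any segment on which
it is simple in~$\Hh_m$.

Along a segment $\mu=(1-\tau)\mu_0+\tau\mu_1$ with $\mu_0\ne\mu_1$ we have
$\dl_\tau\rho=H\rho$, where $H=h_{\mu_1}-h_{\mu_0}\ne0$. We write
\begin{equation}\label{eq:H}
H=\sum_{p}(a_pz^p+\ol{a_p}\,\ol z^p)\,,\qquad
\|H\|^2=2\pi\sum_p\frac{|a_p|^2}{p+1}\,,
\end{equation}
with $p$ running over the positive multiples of~$N$.

\begin{lemma}\label{lem:variation}
Suppose that $\lambda=\lambda_{m,s}(\mu)$ is simple in $\Hh_m$, with
eigenfunction $v$ normalized by $\int\rho|v|^2=1$. Put $b=\int\rho H|v|^2$ and
$F=\rho(H-b)v$, and let $y\in\Hh_m$ be any solution of
$(-\Delta-\lambda\rho)y=F$. Then
\begin{equation}\label{eq:variation}
\dl_\tau^2\log\Lambda_{m,s}=\frac1A\min_{a\in\RR}\int\rho(H-a)^2
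-\int\rho(H-b)^2|v|^2-2\lambda\int F\ol y\,.
\end{equation}
\end{lemma}
\begin{proof}
The first term is $\dl_\tau^2\log A$. Since $\int F\ol v=0$, a solution $y$
exists, and $\int F\ol y$ is real and independent of its choice. Differentiating
the eigenvalue equation gives $\dl_\tau\log\lambda=-b$ and
$(-\Delta-\lambda\rho)\dl_\tau v=\lambda F$. The normalization gives
$b+2\re\int\rho v\,\dl_\tau\ol v=0$. Therefore
\[\dl_\tau b=\int\rho H^2|v|^2-b^2+2\re\int F\,\dl_\tau\ol v
=\int\rho(H-b)^2|v|^2+2\lambda\int F\ol y\,.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:jensen}
If $E\colon\Mm\to\RR$ is continuous, strictly convex and invariant under
rotations, then $E(\sigma)<E(\mu)<E(\delta)$ whenever $\mu$ is neither $\sigma$
nor a point mass.
\end{lemma}
\begin{proof}
The measure $\sigma$ is the average of the rotations of $\mu$, and $\mu$ is an
average of point masses. Jensen's inequality gives
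$E(\sigma)\le E(\mu)\le E(\delta)$. A strictly convex function has only one
minimizer, and it can attain its maximum only at extreme points.
\end{proof}

We will use the following classical facts about Bessel zeros
(see~\cite[Ch.~XV]{Wat} and~\cite{El}). For $\nu\ge0$ the difference
$j_{\nu,1}-\nu$ is positive and increasing, and it is asymptotic to a positive
multiple of $\nu^{1/3}$. Consecutive positive zeros of $J_\nu$ differ by more
than~$3$. Rayleigh's formula states that
\begin{equation}\label{eq:rayleigh}
\sum_{s\ge1}j_{\nu,s}^{-4}=\frac1{16(\nu+1)^2(\nu+2)}\,.
\end{equation}
We also need the Weyl law for the disk, due to Kuznetsov and Fedosov
(see~\cite{CdV}):
\begin{equation}\label{eq:weyl}
\#\{k:\lambda_k(\DD)\le\Lambda\}=\tfrac14\Lambda-\tfrac12\Lambda^{1/2}
+O(\Lambda^{1/3})\,.
\end{equation}
By a \emph{mode} of order $m\in\ZZ$ and frequency $\kappa=j_{|m|,s}$ we mean the
function $J_{m}(\kappa r)e^{im\theta}$ divided by its $L^2$ norm. Its normal
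derivative on the unit circle has modulus $\kappa/\sqrt\pi$.

\begin{lemma}\label{lem:mode}
A mode $\phi$ of frequency $\kappa$ satisfies $|\phi|\le\kappa t/\sqrt\pi$
in~$\DD$. For $t\le1/\kappa$ it also satisfies $|\phi|\ge\kappa t/(2\sqrt\pi)$.
\end{lemma}
\begin{proof}
The function $y(t)=J_{|m|}(\kappa e^{-t})$ solves $y''+qy=0$ with
$q=\kappa^2e^{-2t}-m^2$, and $y(0)=0$. Since $q$ decreases, so does
$y'^2+qy^2$. Thus $|y'|\le|y'(0)|$ as long as $q\ge0$. After that $|y|$
decreases, because $J_{|m|}$ is increasing on $[0,|m|]$. This proves the upper
bound. It implies $|y''|\le\kappa^2t|y'(0)|$, which gives the lower bound.
\end{proof}

The next lemma evaluates~\eqref{eq:variation} at the disk.

\begin{lemma}\label{lem:diskform}
Let $N$ be so large that $j_*\le0.51N$, and let $\phi$ be a mode of order $m$ and
frequency $\kappa<j_*$. Let $R_0$ be the inverse of $-\Delta-\kappa^2$ on the
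orthogonal complement of $\phi$ in $\Hh_m$. Then every $H$ of the
form~\eqref{eq:H} satisfies
\[Q_0(H)\coloneqq\frac{\|H\|^2}\pi-\int H^2|\phi|^2
-2\kappa^2\langle R_0(H\phi),H\phi\rangle\ \ge\ \frac{\|H\|^2}{6\pi}\,.\]
\end{lemma}
\begin{proof}
Note that $|m|<N/2$. All other orders that occur in $\Hh_m$ exceed $N/2$ in
modulus, so $R_0$ is well defined. For real $\ell>N/2$ put
$d_\ell=\kappa J_\ell'(\kappa)/J_\ell(\kappa)$. We first show that
\begin{equation}\label{eq:Q0}
Q_0(H)=\sum_p|a_p|^2\,\frac{d_{p+m}+d_{p-m}+2}{(p+1)^2}\,.
\end{equation}

The function $Z=z^{p+1}\dl_z\phi/(p+1)$ solves
$(-\Delta-\kappa^2)Z=\kappa^2z^p\phi$. It is a multiple of
$r^{p+1}J_{m-1}(\kappa r)e^{i(m+p)\theta}$. Since $J_m(\kappa)=0$, on the unit
circle we have
\[\dl_rZ=(p+m)Z\,,\qquad|Z|^2=\frac{\kappa^2}{4\pi(p+1)^2}\,.\]
Let $U$ be the solution of $\Delta U+\kappa^2U=0$ with the same boundary values
as~$Z$. Then $\kappa^2R_0(z^p\phi)=Z-U$, and $\dl_rU=d_{p+m}U$ on the circle.
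Put $I_p=\int r^{2p}|\phi|^2$. Using
$\ol\phi\,z\dl_z\phi=\frac14r\dl_r|\phi|^2+\frac m2|\phi|^2$ for the first
integral and Green's formula for the second, we find
\[\langle Z,z^p\phi\rangle=\Big(\frac m{2p+2}-\frac12\Big)I_p\,,\qquad
\langle U,z^p\phi\rangle=\frac{d_{p+m}-p-m}{2(p+1)^2}\,.\]
The formulas for $\ol z^p\phi$ are obtained by replacing $m$ with~$-m$. The
functions $z^p\phi$ and $\ol z^p\phi$ all have different angular orders, so there
are no cross terms in $Q_0$. The coefficient of $|a_p|^2$ is therefore
\[\frac2{p+1}-2I_p+2I_p+\frac{d_{p+m}+d_{p-m}-2p}{(p+1)^2}\,,\]
which proves~\eqref{eq:Q0}.

By~\eqref{eq:H} it remains to check that $d_{p+m}+d_{p-m}+2\ge(p+1)/3$. We may
assume that $m\ge0$. Since $\kappa<j_{\ell,1}$, we have
\[d_\ell=\min_{y(1)=1}\int_0^1
\Big(y'^2+\Big(\frac{\ell^2}{r^2}-\kappa^2\Big)y^2\Big)r\,dr\,.\]
Hence $d_\ell$ increases with $\ell$. Replacing $\kappa^2$ by $\kappa^2/r^2$
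shows that $d_\ell\ge\sqrt{\ell^2-\kappa^2}$ for $\ell\ge\kappa$. Thus
$d_{p+m}\ge0.86p$ for all~$p$, and $d_{p-m}\ge0$ for $p\ge2N$.

For $p=N$ we use $d_\ell=\kappa J_{\ell-1}(\kappa)/J_\ell(\kappa)-\ell$. If
$N-m\ge N/2+1$, then $d_{N-m}\ge d_{N/2+1}\ge-N/2-1$, because $\kappa<j_*$.
Otherwise $N-m=m+1=(N+1)/2$, and $J_m(\kappa)=0$ gives $d_{N-m}=-(N+1)/2$. In
both cases $d_{N+m}+d_{N-m}+2\ge0.36N+1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
In this section $N$ is sufficiently large and $\eps\coloneqq N^{-1}\log N$. All
constants implied by $\ll$ and $O(\cdot)$ are absolute. The main step is to show
that the bound of Lemma~\ref{lem:diskform} survives on all of~$\Mm$, uniformly up
to the frequency~$j_*$.

\begin{proposition}\label{prop:convex}
Let $m\in\ZZ$ and $s\ge1$ be such that $\kappa=j_{|m|,s}<j_*$. Then for all
$\mu\in\Mm$ the eigenvalue $\lambda_{m,s}(\mu)$ is simple in $\Hh_m$, and
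$\Lambda_{m,s}(\mu)=\kappa^2+O(\eps)$. Along every segment of $\Mm$ we have
\[\dl_\tau^2\log\Lambda_{m,s}\ge\frac{\|H\|^2}{20}\,.\]
\end{proposition}

When $\kappa$ is of order $N$, the operator norm of the perturbation $\rho-1$ is
no longer small compared to the spectral gaps. We use instead that $\rho-1$ is
concentrated in a boundary layer of width $1/N$. Put
\[x\coloneqq Nt\,,\qquad\omega\coloneqq x^{-3/2}e^{-x/2}\,,\qquad
\|y\|_\omega^2\coloneqq\int\omega|y|^2\,.\]
By~\eqref{eq:rho} we have $|h_\mu|\le-\frac4N\log(1-e^{-x})$, and hence
\begin{equation}\label{eq:layer}
|\rho-1|\ll\frac{(1+x^{-1/2})e^{-x}}N\ll\frac\omega N\,,\qquad
0\le\rho-1-h_\mu\ll\frac\omega{N^2}\,.
\end{equation}
The Cauchy--Schwarz inequality in~\eqref{eq:H} gives the first of the bounds
\begin{equation}\label{eq:Hbound}
|H|\ll\frac{N^{1/2}\|H\|}{\sinh x}\,,\qquad
\rho|H|\ll N^{1/2}\|H\|\,\omega\,,\qquad
|\rho-1||H|\ll N^{-1/2}\|H\|\,\omega\,,
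\end{equation}
and the other two follow from it and~\eqref{eq:layer}.

Let $\phi$ be the mode of order $m$ and frequency~$\kappa$. Let $\phi_i$ be the
other modes in $\Hh_m$, and let $j_i$ be their frequencies. Then
$|j_i-\kappa|\ge1/2$. For modes of order $m$ this follows from the spacing of the
zeros, and for the other orders from
$j_{N-|m|,1}\ge j_*+N/2-|m|\ge j_*+1/2$. We equip the orthogonal complement $Y$
of $\phi$ in $\Hh_m$ with the norm
\[\Big\|\sum_iy_i\phi_i\Big\|_Y^2\coloneqq\sum_i|j_i^2-\kappa^2|\,|y_i|^2\,,\]
and we write $\|\cdot\|_*$ for the dual norm. Then $R_0$ is an isometry from the
dual space onto~$Y$.

\begin{lemma}\label{lem:norm}
For $y\in Y$ we have $\|y\|^2\ll\kappa^{-1}\|y\|_Y^2$ and
$\|y\|_\omega^2\ll\eps N^{-1}\|y\|_Y^2$. Consequently
$\|F\|_*\ll\kappa^{-1/2}\|F\|$, and $\|F\|_*\ll(\eps/N)^{1/2}\|g\|_\omega$
whenever $|F|\le\omega|g|$.
\end{lemma}
\begin{proof}
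The first bound holds because $|j_i^2-\kappa^2|\ge\kappa/2$. For the second we
split $y$ into its parts with $j_i>N$ and $j_i\le N$. If $j_i>N$, then
$j_i^2\le2(j_i^2-\kappa^2)$. Since $\omega\le x^{-2}$,
inequality~\eqref{eq:hardy} bounds the squared weighted norm of the first part by
$8N^{-2}\|y\|_Y^2$.

Modes with $j_i\le N$ have order less than $N$ in modulus. Only two such orders
occur in $\Hh_m$, so a unit interval contains at most two of these frequencies.
Lemma~\ref{lem:mode} gives $\|\phi_i\|_\omega^2\ll j_i^2N^{-3}$. By the triangle
and Cauchy--Schwarz inequalities, the squared weighted norm of the second part is
at most $\|y\|_Y^2$ times
\[\sum_{j_i\le N}\frac{\|\phi_i\|_\omega^2}{|j_i^2-\kappa^2|}
\ll\frac1{N^2}\sum_{j_i\le N}\frac1{|j_i-\kappa|}\ll\frac{\log N}{N^2}\,.\]
The remaining claims follow by duality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:convex}]
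Put $\gamma=\kappa N^{-3/2}$, so that $\|\phi\|_\omega\ll\gamma$.

We first locate the eigenvalue. Suppose that $\lambda$ is an eigenvalue in
$\Hh_m$ with $|\lambda-\kappa^2|\le\eps\kappa$. By~\eqref{eq:layer} and
Lemma~\ref{lem:norm}, multiplication by
$\lambda\rho-\kappa^2=(\lambda-\kappa^2)+\lambda(\rho-1)$ has norm $O(\eps)$ as a
map from $Y$ to its dual. Hence $-\Delta-\lambda\rho$, regarded as such a map,
has an inverse $R=R_0+O(\eps)$. In particular no eigenfunction for $\lambda$ lies
in~$Y$. Thus $\lambda$ is simple, and it has the eigenfunction $\phi+w$ with
$w=\lambda R((\rho-1)\phi)\in Y$. Lemma~\ref{lem:norm} gives
\[\|w\|_Y\ll\frac{\kappa^2}N\Big(\frac\eps N\Big)^{1/2}\gamma
\ll(\eps N)^{1/2}\gamma\,,\qquad
\|w\|_\omega\ll\eps\gamma\,,\qquad\|w\|\ll\eps\,.\]
We test the eigenvalue equation against $\phi$ and use $\int h_\mu|\phi|^2=0$ to
get
\[|\lambda-\kappa^2|
=\lambda\Big|\int(\rho-1-h_\mu)|\phi|^2+\int(\rho-1)w\ol\phi\,\Big|
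\ll\eps\Big(\frac\kappa N\Big)^4\,.\]
This is less than $\eps\kappa/2$. Since $\lambda_{m,s}(\sigma)=\kappa^2$ and
$\Mm$ is connected, it follows by continuity that all of the above applies to
$\lambda=\lambda_{m,s}(\mu)$ for every~$\mu$. Together with~\eqref{eq:area} this
proves the first two assertions. Moreover $\int\rho|\phi+w|^2=1+O(\eps)$, so the
normalized eigenfunction $v$ satisfies
\begin{equation}\label{eq:close}
\|v-\phi\|_\omega\ll\eps\gamma\,,\qquad\|v-\phi\|\ll\eps\,.
\end{equation}

Next we show that
\begin{equation}\label{eq:pointwise}
|v-\phi|\ll\eps x\,,\qquad0<x\le1\,.
\end{equation}
In the variables $(x,N\theta)$ the function $u=v-\phi$ vanishes at $x=0$ and
solves
\[-\Delta u=N^{-2}e^{-2t}\big(\lambda\rho u+(\lambda\rho-\kappa^2)\phi\big)\,.\]
Consider this equation on the rectangle $(0,2)\times(-4\pi,4\pi)$. The
coefficient of $u$ is $O(x^{-4/N})$, so it is bounded in~$L^8$. The
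inhomogeneous term is $O(1/N)$ by~\eqref{eq:layer} and Lemma~\ref{lem:mode}.
Since $|u|$ is $2\pi$-periodic in $N\theta$, its $L^2$ norm on the rectangle is
$\ll N^{1/2}\|u\|_\omega\ll\eps$. We now apply the local $W^{2,p}$ estimate at a
flat boundary \cite[Ch.~9]{GT} twice, on smaller rectangles. With $p=8/5$ it
bounds $u$ in $L^\infty$ by $O(\eps)$, and with $p=8$ it then bounds $u$ in $C^1$
by $O(\eps)$. This proves~\eqref{eq:pointwise}.

We can now compare the three terms of~\eqref{eq:variation} with those
of~$Q_0(H)$. Since $\rho\ge2^{-4/N}$ and $\int H=0$, the bound~\eqref{eq:area}
shows that the first term is at least $(1-O(1/N))\|H\|^2/\pi$.

The integral in the second term is at most $\int\rho H^2|v|^2$. By
Lemma~\ref{lem:mode}, \eqref{eq:H} and~\eqref{eq:layer},
\[\int H^2|\phi|^2\ll\kappa^2\int t^2H^2\ll\|H\|^2\,,\qquad
\int|\rho-1|H^2|\phi|^2\ll\frac{\|H\|^2}N\,.\]
We also have $\int\rho H^2|v-\phi|^2\ll\eps^2\|H\|^2$. Indeed, for $x\le1$ we
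use~\eqref{eq:pointwise} and $\rho x^2\ll1$, while for $x\ge1$ we use
$\rho H^2\ll N\|H\|^2\omega$ and~\eqref{eq:close}. Therefore
\[\int\rho(H-b)^2|v|^2\le\int H^2|\phi|^2+O(\eps)\|H\|^2\,.\]

For the third term, we subtract a multiple of $v$ from $y$ to arrange that
$y\in Y$. Then $y=RF$. Put $\beta=\eps^{1/2}\gamma\|H\|$. From~\eqref{eq:Hbound},
\eqref{eq:close} and Lemma~\ref{lem:norm} we get
\[\|H\phi\|_*\ll\beta\,,\qquad
\|\rho Hv-H\phi\|_*\le\|\rho H(v-\phi)\|_*+\|(\rho-1)H\phi\|_*\ll\eps\beta\,.\]
Since $\int H|\phi|^2=0$, the same estimates give
\[|b|=\Big|\int\rho H(|v|^2-|\phi|^2)+\int(\rho-1)H|\phi|^2\Big|
\ll\eps N^{1/2}\gamma^2\|H\|\,.\]
The function $\phi$ acts as zero on $Y$, so
$\|\rho v\|_*=\|(\rho-1)v+(v-\phi)\|_*\ll\kappa^{-1/2}$. It follows that
$\|b\rho v\|_*\ll\eps N^{-1/2}\gamma\|H\|\ll\eps\beta$, and hence
$\|F-H\phi\|_*\ll\eps\beta$. Since $\kappa^2\beta^2\le\|H\|^2\log N$, we obtain
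\[\lambda\int F\ol y=\kappa^2\langle R_0(H\phi),H\phi\rangle
+O(\eps\log N)\|H\|^2\,.\]

Altogether $\dl_\tau^2\log\Lambda_{m,s}\ge Q_0(H)-O(\eps\log N)\|H\|^2$. The
claim follows from Lemma~\ref{lem:diskform}, since $6\pi<20$.
\end{proof}

To pass from branches to ordered eigenvalues we must know that no other branch
can descend into the range of the theorem.

\begin{lemma}\label{lem:barrier}
Let $m\in\ZZ/N\ZZ$ and $s\ge1$. If $\lambda_{m,s}(\sigma)>(j_*-1)^2$, then
$\Lambda_{m,s}(\mu)>(j_*-\frac32)^2$ for all $\mu\in\Mm$.
\end{lemma}
\begin{proof}
The modes in $\Hh_m$ with frequency below $j_*$ all have the same order, so their
frequencies differ by more than~$3$. Hence one of the numbers $j_*-\frac32$ and
$j_*-1$, call it $\kappa'$, is at distance at least $1/4$ from all frequencies
in~$\Hh_m$. The proof of Lemma~\ref{lem:norm} applies with $\kappa'$ in place of
$\kappa$ and all of $\Hh_m$ in place of~$Y$. By~\eqref{eq:layer}, the operator
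$-\Delta-\kappa'^2\rho$ then differs from an isometric isomorphism by $O(\eps)$.
So $\kappa'^2$ is not an eigenvalue in $\Hh_m$ for any~$\mu$. By continuity
$\lambda_{m,s}(\mu)>\kappa'^2$, and it remains to recall that $A\ge\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Write $K=K_\mu$, and let $S$ be the set of pairs $(m,s)$ with
$j_{|m|,s}\le j_*-1$. By Proposition~\ref{prop:convex} and
Lemma~\ref{lem:jensen},
\[\Lambda_{m,s}(\sigma)<\Lambda_{m,s}(\mu)<\Lambda_{m,s}(\delta)\,,\qquad
(m,s)\in S\,.\]
Suppose that $\lambda_k(\DD)\le(j_*-2)^2$, and let $\nu\in\Mm$. At least $k$ of
the numbers $\Lambda_{m,s}(\nu)$ with $(m,s)\in S$ are at most
$(j_*-2)^2+O(\eps)<(j_*-\frac32)^2$. By Lemma~\ref{lem:barrier}, the eigenvalue
$\lambda_k(K_\nu)$ is therefore the $k$-th smallest of the numbers
$\Lambda_{m,s}(\nu)$ with $(m,s)\in S$. Taking $\nu=\sigma,\mu,\delta$
gives~\eqref{eq:main}.

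Since $j_*-N/2$ is asymptotic to a positive multiple of $N^{1/3}$,
formula~\eqref{eq:weyl} shows that the numbers of eigenvalues of $\DD$ up to
$(j_*-2)^2$ and up to $j_*^2$ are both equal to $N^2/16+(c_0+o(1))N^{4/3}$ with
$c_0>0$. This gives the statements about the size of $k$ in both parts.

(ii) Let $\phi$ be the mode of order $N/2$ and frequency $j_*$, and put
$\psi=\sqrt2\re\phi$. Then $\psi\in\Hh_{N/2}$ and
$\psi^2=|\phi|^2(1+\cos N\theta)$. Using $\rho_\delta\ge1+h_\delta$ and the lower
bound in Lemma~\ref{lem:mode}, we get
\[\int\rho_\delta\psi^2-1\ \ge\ \frac2N\int r^N|\phi|^2\ \gg\ \frac1{N^2}\,.\]
Since $\int|\nabla\psi|^2=j_*^2$, it follows from~\eqref{eq:area} that
$\Lambda_{N/2,1}(\delta)\le j_*^2-c_1$ for an absolute constant $0<c_1<1$.

Each eigenvalue $\kappa^2<j_*^2$ of $\DD$ belongs to a space $\Hh_m$ other than
$\Hh_{N/2}$. By Proposition~\ref{prop:convex} its branch stays in an interval of
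length $O(\eps)$ around~$\kappa^2$. By~\eqref{eq:weyl} only $O(N^{2/3})$ of these
intervals meet $(j_*^2-c_1,j_*^2)$. Since $\eps N^{2/3}\to0$, we can choose
$\Lambda\in(j_*^2-c_1,j_*^2)$ outside all of them. Let $k-1$ be the number of
eigenvalues of $\DD$ below~$\Lambda$. The corresponding $k-1$ branches stay below
$\Lambda$, and $\Lambda_{N/2,1}(\delta)$ is one more eigenvalue of $\Pp_N$
below~$\Lambda$. Hence $\lambda_k(\Pp_N)<\Lambda<\lambda_k(\DD)\le j_*^2$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:star} and~\ref{thm:first}}
Let $N\ge2$, and let $\Omega$ be a simply connected $N$-symmetric domain of
area~$\pi$. An automorphism of the disk of finite order has a fixed point, so
$0\in\Omega$. Let $f\colon\DD\to\Omega$ be the conformal map with $f(0)=0$ and
$f'(0)=r_0>0$. It commutes with the rotation by $2\pi/N$, so we can write
\begin{equation}\label{eq:g}
f'=r_0(1+g)\,,\qquad g=\sum_{n\ge1}b_nz^{nN}\,,\qquad
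\xi\coloneqq\sum_{n\ge1}\frac{|b_n|^2}{nN+1}\,.
\end{equation}
The area condition reads $r_0^2(1+\xi)=1$. In particular $r_0<1$ unless
$\Omega=\DD$.

\begin{proposition}\label{prop:global}
Suppose that $|f'|^2\le M(1+(Nt)^{-2})$ in $\DD$ for some $M\ge1$. Then for all
$k\ge1$ we have
\[\lambda_k(\Omega)\ge\min\Big(\frac{\lambda_k(\DD)}{r_0},\ \frac{N^2}{400M}\Big)\,.\]
\end{proposition}
\begin{proof}
Let $\Lambda$ denote the right hand side, and put $\lambda=\Lambda r_0^2$ and
$\alpha=1/400$. Then
\begin{equation}\label{eq:small}
\lambda\le\alpha N^2\,,\qquad\lambda|1+g|^2\le\alpha(N^2+t^{-2})\,.
\end{equation}
The number of eigenvalues of $\Omega$ below $\Lambda$ is the negative index of
the form
\[Q(v)=\int|\nabla v|^2-\lambda\int|1+g|^2|v|^2\]
on $C_c^\infty(\DD)$. This form splits over the spaces $\Hh_m$, for which we
choose representatives $|m|\le N/2$. If $|m|>N/4$, then
$N^2\int|v|^2\le16\int|\nabla v|^2$ on $\Hh_m$, so $Q\ge0$ there
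by~\eqref{eq:hardy} and~\eqref{eq:small}.

Let $|m|\le N/4$. Write $v=v_0+w$, where $v_0=y(t)e^{im\theta}$ and $w$ contains
only angular orders of modulus at least $N/2$. The functions $g|v_0|^2$ and
$\ol{v_0}w$ have zero circular means, so
\[\int|1+g|^2|v|^2\le\int|v_0|^2+3\int|gv_0|^2+\int(1+2|1+g|^2)|w|^2\,.\]
By~\eqref{eq:hardy}, \eqref{eq:small} and $N^2\int|w|^2\le4\int|\nabla w|^2$, the
last integral times $\lambda$ is at most $20\alpha\int|\nabla w|^2$. With
$D(t)=\sum_n|b_n|^2e^{-2nNt}$ we conclude that
\begin{equation}\label{eq:radial}
\frac{Q(v)}{2\pi}\ge\int_0^\infty
\Big(|y'|^2+(m^2-\lambda e^{-2t}-3\lambda D)|y|^2\Big)dt\,.
\end{equation}

We bound the term containing $D$ in two ways by
$J\coloneqq\int_0^\infty e^{-Nt}|y'|^2dt$. First, $|y(t)|^2\le te^{Nt}J$ gives
\[3\lambda\int_0^\infty D|y|^2dt\le3\lambda J\sum_n\frac{|b_n|^2}{(nN)^2}
\le6\alpha N\xi J\,.\]
Second, writing $J$ in terms of $e^{-Nt/2}y$ and applying Hardy's inequality, we
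get
\begin{equation}\label{eq:whardy}
\int_0^\infty(t^{-2}+N^2)e^{-Nt}|y|^2dt\le4J\,.
\end{equation}
Since $1+D$ is the circular mean of $|1+g|^2$, inequality~\eqref{eq:small} gives
$\lambda D\le2\alpha t^{-2}$ for $Nt\le1$. For $Nt\ge1$ we have
$D(t)\le e^{2-2Nt}D(1/N)$. Hence $\lambda D\le8\alpha t^{-2}e^{-Nt}$ for all~$t$,
and~\eqref{eq:whardy} gives the bound $96\alpha J$. Combining the two estimates,
\[3\lambda\int_0^\infty D|y|^2dt\le\eta J\,,\qquad
\eta\coloneqq6\alpha\min(16,N\xi)<\tfrac14\,.\]

We now absorb the loss $\eta J$ by enlarging the disk. Put
$a(t)=1-2\eta e^{-Nt}$. Then $1/a\le1+4\eta e^{-Nt}$, so~\eqref{eq:whardy} and
$|m|\le N/4$ give $m^2\int_0^\infty(1/a-1)|y|^2dt\le\eta J$.
Thus~\eqref{eq:radial} implies
\[\frac{Q(v)}{2\pi}\ge\int_0^\infty
\Big(a|y'|^2+\frac{m^2}a|y|^2-\lambda e^{-2t}|y|^2\Big)dt\,.\]
The new variable $u=t+N^{-1}\log a$ satisfies $du=dt/a$ and $u\le t$. It runs
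over $(-L,\infty)$, where $L=-N^{-1}\log(1-2\eta)$. Therefore
\[\frac{Q(v)}{2\pi}\ge\int_{-L}^\infty
\Big(|\dl_uy|^2+(m^2-\lambda e^{-2u})|y|^2\Big)du\,.\]
The right hand side is the form of $-\Delta-\lambda$ in angular order $m$ on the
disk of radius~$e^L$.

Summing over $m$, we see that the negative index of $Q$ is at most the number of
eigenvalues of $\DD$ below $\lambda e^{2L}$. Finally,
\[2L\le8\eta/N\le0.12\min(8,\xi)\le\tfrac12\log(1+\xi)\,,\]
so $\lambda e^{2L}\le\Lambda r_0\le\lambda_k(\DD)$. Hence the index is less
than~$k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:star}]
We have $r_0<1$ and $\lambda_k(\DD)\ll k$. So it suffices to verify the
hypothesis of Proposition~\ref{prop:global} with $M=2N$ in general, and with
$M=160$ in the star-shaped case. Put $x=Nt$. The first claim follows
from~\eqref{eq:g} and the Cauchy--Schwarz inequality:
\[|f'|^2\le\sum_{n\ge0}(nN+1)e^{-2nx}\le\frac N{(1-e^{-2x})^2}
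\le2N(1+x^{-2})\,.\]

Now let $\Omega$ be star-shaped. The growth and distortion theorems
\cite[Ch.~2]{Du}, applied to the normalized univalent function
$(f(z^{1/N})/r_0)^N$, give
\[\Big|\frac{zf'}f\Big|\le\frac{1+r^N}{1-r^N}\le1+\frac2x\,,\qquad
|f|\le r(1-r^N)^{-2/N}\,.\]
If $x\ge1$, or if $x\le1$ and $|f(z)|<1$, then $|f(z)|\le2r$ and so
$|f'(z)|\le2+4/x$.

It remains to consider $x\le1$ and $w=f(z)$ with $|w|\ge1$. Let $d$ be the
distance from $w$ to $\dl\Omega$. The circle of radius $|w|$ about the origin is
not contained in $\Omega$, because $\Omega$ is star-shaped and has area~$\pi$. By
symmetry it follows that $d\le\pi|w|/N$. The sector with vertex~$0$, radius $|w|$
and half-angle $d/|w|$ around the direction of $w$ lies in $\Omega$. It has area
$d|w|$, and its $N$ rotated copies are disjoint. Hence $d\le\pi/N$, and Koebe's
theorem gives $|f'(z)|\le4d/(1-r^2)\le4\pi/x$.
\end{proof}

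For Theorem~\ref{thm:first} we return to the notation of Section~2 and
estimate~\eqref{eq:variation} with explicit constants.

\begin{proof}[Proof of Theorem~\ref{thm:first}]
By Lemma~\ref{lem:jensen} it is enough to show that~\eqref{eq:variation} is
positive for $m=0$ and $s=1$. By~\eqref{eq:rho} and~\eqref{eq:area}, its first
term is at least
\begin{equation}\label{eq:term1}
\frac{2^{-4/5}}{1.05\pi}\|H\|^2>0.17\,\|H\|^2\,.
\end{equation}

Let $r_1$ be the circumradius of $f_\mu(\DD)$ about the origin. By symmetry and
convexity this domain contains the disk of radius $r_1\cos(\pi/N)$. Domain
monotonicity within the class of rotation-invariant functions gives
\[\frac{\lambda_{0,2}}{\lambda_{0,1}}\ge
\frac{j_{0,2}^2}{j_{0,1}^2}\cos^2\frac\pi5>3\,.\]
Expanding $(H-b)v$ in the eigenfunctions in $\Hh_0$, we deduce that
$2\lambda\int F\ol y\le\int\rho(H-b)^2v^2$. In view of~\eqref{eq:term1}, it
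therefore suffices to prove that
\begin{equation}\label{eq:goal}
\int\rho H^2v^2\le0.075\,\|H\|^2\,.
\end{equation}

Take $v>0$. We first bound $B\coloneqq\sup v/t$. Let $G$ be the Green operator
of~$\DD$. For a radial function $P\ge0$ we have
\begin{equation}\label{eq:green}
GP(t)=\int_0^\infty\min(t,u)P(u)e^{-2u}du\le t\int_0^\infty P(u)e^{-2u}du\,.
\end{equation}
Since $v$ is bounded and $v=\lambda G(\rho v)$, this and~\eqref{eq:rho} show that
$B$ is finite. The circular means of $\rho$ are at least~$1$, so a radial test
function gives $\lambda\le j_{0,1}^2<5.8$. Expanding the upper bound
in~\eqref{eq:rho} gives
\begin{equation}\label{eq:rhomax}
\rho\le1+\frac45\sum_{l\ge1}e^{-5lt}\,.
\end{equation}

We split $v=\lambda Gv+\lambda G((\rho-1)v)$. Let $\phi_i$ run over all modes in
$\Hh_0$, with frequencies~$j_i$. By~\eqref{eq:rayleigh} we have
$\sum_ij_i^{-4}\le\frac1{32}+\frac{\zeta(3)}{8N^3}<0.0325$. Also
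$\sum_ij_i^2|\langle v,\phi_i\rangle|^2=\lambda$. Hence by Lemma~\ref{lem:mode}
\[\lambda Gv\le\frac{\lambda t}{\sqrt\pi}\sum_i\frac{|\langle v,\phi_i\rangle|}{j_i}
\le\lambda^{3/2}\Big(\frac{0.0325}\pi\Big)^{1/2}t\le1.43\,t\,.\]
By~\eqref{eq:green} and~\eqref{eq:rhomax},
\[\lambda G((\rho-1)v)\le\frac45\lambda Bt\sum_{l\ge1}\frac1{(5l+2)^2}
\le\frac45\lambda Bt\Big(\frac1{49}+\frac2{95}\Big)\le0.2\,Bt\,.\]
Here and below we bound a convex summand by its integral over
$[l-\frac12,l+\frac12]$. Thus $B\le1.43/0.8$, and $B^2<3.2$.

Finally, for $p\ge5$ put $q=2p+2\ge12$. The mean of $t^2$ times the right hand
side of~\eqref{eq:rhomax}, taken over $\DD$ with the weight $r^{2p}$, is
\[\frac2{q^2}+\frac45\sum_{l\ge1}\frac{2q}{(q+5l)^3}
\le\frac2{q^2}+\frac{4q}{25(q+5/2)^2}<0.0231\,.\]
The terms of~\eqref{eq:H} are orthogonal for every radial weight, so
$\int\rho H^2v^2\le0.0231B^2\|H\|^2$. This proves~\eqref{eq:goal}.
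\end{proof}

\end{document}
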